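\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem{Rem}[Lemma]{Remark}
\newenvironment{Proof}[1][Proof]{\noindent{\sc #1.}\ }{~\rule{1ex}{1ex}\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\No}{\mathbb N_0}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\mathrm{SL}}

\title{Infinitely generated projective modules of finite dimension over integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
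\maketitle

\begin{abstract}
We show that a finitely generated flat module over an integral group ring need not be projective. Let $G$ be any group containing $\SL_2(\overline{\F}_2)$, for instance Thompson's finitely presented group $V$. For every real number $0<r\le 1$ we patch $p$-adic idempotents to obtain a projective pure right ideal of $\Z G$ that is not finitely generated and has von Neumann dimension $r$. As a consequence, the equality of ranks in the weak Bass conjecture fails for cyclic flat modules. For Hall's universal locally finite group we determine all countably generated projective modules that are not finitely generated. They are classified by the rank of their coinvariants and their dimension, and these two invariants are independent.
\end{abstract}

Since Swan's work \cite{Swan1}, projective modules over integral group rings have been known to be much more rigid than those over group algebras. If $G$ is finite, a finitely generated projective $\Z G$-module becomes free over $\Q G$, so its dimension, normalized by $|G|$, is an integer and equals the rank of its coinvariants. The weak Bass conjecture \cite{Bass2} asserts this equality for all groups; a proof of the complex trace conjecture behind it has recently been announced \cite{OAI}. Infinitely generated projective modules are less well understood. They are free if $G$ is finite and soluble \cite{Swan2}, whereas Akasaki \cite{Aka} and Linnell \cite{Lin} found non-free ones for every other finite group. Linnell, Puninski and Smith \cite{LPS} extended this dichotomy to polycyclic-by-finite groups, and P\v r\'\i hoda \cite{P2} developed a structure theory that covers the finite case. All these modules are large, in the sense that their von Neumann dimension is infinite.

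This paper is concerned with the existence of small ones. A countably generated pure submodule of $(\Z G)^n$ is projective and has dimension at most $n$. If it is not finitely generated, the quotient is a finitely generated flat module that is not projective. Rings without such flat modules are called S-rings \cite{PR}, and so the problem is the following.
\begin{quote}
\emph{Is every finitely generated flat module over an integral group ring projective?}
\end{quote}
The question arises from Bieri's problem on groups of homological dimension one \cite{Bieri,Emm}, which is the case where the module is the augmentation ideal. The closest earlier result is due to Kropholler, Linnell and L\"uck \cite[Lemmas 4 and 5]{KLL}. They prove that if $G$ satisfies the Atiyah conjecture and its finite subgroups have bounded order, then projective $\Z G$-modules of finite dimension are finitely generated; in that case the answer is yes. Over $\Q$, any infinite locally finite group gives a negative answer because of its idempotents, but $\Z G$ has no idempotents other than $0$ and $1$. To the best of our knowledge, no group was known for which $\Z G$ is not an S-ring.

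In Theorem \ref{main} we answer the question in the negative. The flat module can be cyclic, the group can be finitely presented, and the dimension can be any real number in $[0,1)$. In Theorem \ref{class} we show that, over Hall's universal group, direct sums of our examples account for all countably generated projective modules that are not finitely generated.

We build our modules from sequences with $a_{n+1}a_n=a_n$, as in Lazard \cite{Laz}, and we obtain the $a_n$ by patching. Milnor's patching \cite{Mil} was used by Herbera and P\v r\'\i hoda \cite{HP} to prescribe the infinitely generated projective modules over semilocal rings. Here the pieces are the rings $\Z_pG$, glued along $\Q G$. By Swan's theorem, $p$-adic projective modules of non-integral dimension can never be made to match exactly. We show that they can be made to \emph{interlace}, and this is enough in the limit. The use of different primes, and the monoid that results, have a counterpart in the Jiang--Su algebra \cite{JS,PT}.

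In \S\ref{prelim} we fix the invariants and state the two main theorems. In \S\ref{chars} we compare projective modules over $p$-adic group rings by means of character estimates. Section \ref{examples} contains examples and consequences. In \S\ref{iso} we prove that rank and dimension determine the module in the case of Hall's group. Finally, in \S\ref{realizing} we carry out the patching and prove Theorems \ref{main} and \ref{class}. The proof of Theorem \ref{main} does not depend on \S\ref{iso}.

\section{Preliminaries and overview}\label{prelim}

Modules are right modules unless we say otherwise, and $X\lesssim Y$ means that $X$ is isomorphic to a direct summand of $Y$. We write $\Z_p$ for the $p$-adic integers, $M_p=M\otimes_\Z\Z_p$, and $\No^*=\{0,1,2,\dots\}\cup\{\infty\}$. The augmentation of a group ring is $\varepsilon$, its kernel in $\Z G$ is $I_G$, and $\tr(a)$ is the coefficient of the identity in $a$.

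\subsection{Monoids of projective modules}

As in \cite{HP}, $V^*(R)$ denotes the monoid of isomorphism classes of countably generated projective $R$-modules under direct sum. The classes of finitely generated modules form the submonoid $V(R)$, and those of pure submodules of finitely generated projective modules form the submonoid $W(R)$. The complement $V^*(R)\setminus V(R)$ is a semigroup.

\subsection{Rank and dimension}

Let $\mathcal N(G)$ be the group von Neumann algebra of $G$. For a $\Z G$-module $M$ we put
\[
\rk M=\dim_\Q(M\otimes_{\Z G}\Q)\in\No^*,\qquad
\dim M=\dim_{\mathcal N(G)}\bigl(M\otimes_{\Z G}\mathcal N(G)\bigr)\in[0,\infty].
\]
Both are additive on arbitrary direct sums and on pure exact sequences, and both are preserved by induction from a subgroup \cite[Theorems 6.7 and 6.29]{Lueck}.

If $G$ is locally finite, the dimension has an elementary description. Let $F$ be a field of characteristic zero. A finitely generated submodule $X$ of a projective $FG$-module is a direct summand, and it is induced from an $FH$-module $X_0$ for some finite subgroup $H$. Put
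\[\dim X=\dim_F X_0/|H|.\]
This equals $\sum_i\tr(e_{ii})$ for any idempotent matrix $(e_{ij})$ with image $X$, so it depends only on $X$. The dimension of an arbitrary projective $FG$-module is the supremum of the dimensions of its finitely generated submodules. Since such a module is a direct sum of finitely generated ones, the dimension is additive and is invariant under extension of $F$.

For a projective module over $\Z G$ or $\Z_pG$, or a finitely generated submodule of one, we compute $\rk$ and $\dim$ after extending scalars to the field of fractions. Over $\Z G$ this agrees with the first definition. The same conventions apply to left modules.

\subsection{The groups}

We write $\Sigma=\SL_2(\overline{\F}_2)$. Every finite subset of $\Sigma$ lies in $\SL_2(2^k)$ for arbitrarily large $k$.

We write $U$ for Hall's universal group \cite{Hall}. This is the countable locally finite group with the following property: if $H\le U$ is finite and $K$ is a finite group containing $H$, then the inclusion of $H$ in $U$ extends to an embedding of $K$. It contains every countable locally finite group, and in particular $\Sigma$.

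\subsection{Main results}

\begin{Th}\label{main}
Let $G$ be a group containing $\Sigma$. Let $m\in\{0,1\}$, and let $r$ be a real number with $0<r\le1$. Then $\Z G$ has a pure right ideal $P$ that is projective and countably generated, is not finitely generated, and satisfies
\[\rk P=m,\qquad \dim P=r.\]
Therefore $\Z G/P$ is a cyclic flat module that is not projective. It has rank $1-m$ and dimension $1-r$.
\end{Th}

\begin{Th}\label{class}
The map $P\mapsto(\rk P,\dim P)$ induces an isomorphism of semigroups
\[V^*(\Z U)\setminus V(\Z U)\;\cong\;\No^*\times(0,\infty].\]
\end{Th}

\section{Projective modules, locally finite groups and characters}\label{chars}

Our source of flat modules is the following result of Lazard \cite{Laz}; see also \cite[\S2]{HP}.

\begin{Lemma}\label{lazard}
Let $a_1,a_2,\dots$ be elements of a ring $R$ such that $a_{n+1}a_n=a_n$ for all $n$. Then $P=\bigcup_n a_nR$ is a projective pure right ideal. In particular $R/P$ is flat, and it is not projective unless $P$ is finitely generated.
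\end{Lemma}

To keep track of finite subsets of a projective module we use a version of the order ideal.

\begin{Def}
Let $Q$ be a projective $R$-module and let $y=(y_1,\dots,y_k)\in Q^k$. We put
\[\Ocal(y)=\{(\phi(y_1),\dots,\phi(y_k))\mid \phi\in\Hom_R(Q,R)\},\]
a left submodule of $R^k$. If $X$ is a right module and $M$ is a left submodule of $R^k$, then $XM\subseteq X^k$ denotes the set of finite sums of tuples $x\mu$ with $x\in X$ and $\mu\in M$.
\end{Def}

\begin{Lemma}\label{order}
With this notation the following hold.
\begin{itemize}
\item[(i)] $\Ocal(y)$ is finitely generated, and $\Ocal(yc)=\Ocal(y)c$ for every matrix $c$ over $R$ with $k$ rows.
\item[(ii)] $X\Ocal(y)=\{h(y)\mid h\in\Hom_R(Q,X)\}$. In particular, $y\in Q\Ocal(y)$.
\item[(iii)] Let $R=\Z G$ with $G$ locally finite. Then $\dim\Ocal(y)=\dim\sum_i y_iR$, and the module associated with $y$ in $Q_p$ is $\Z_p\Ocal(y)$.
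\end{itemize}
\end{Lemma}

\begin{Proof}
View $Q$ as a direct summand of a free module, so that $y$ becomes a matrix with $k$ columns and finitely many nonzero rows. These rows generate $\Ocal(y)$. This gives (i) and the last assertion of (iii). In (iii) the matrix has entries in $\Z H$ for a finite subgroup $H$, and its row module and column module over the semisimple algebra $\Q H$ have the same dimension over $\Q$.

For (ii), let $(u_i,\phi_i)$ be a dual basis of $Q$. Then $h(y)=\sum_i h(u_i)\phi_i(y)\in X\Ocal(y)$. Conversely, $\sum_j x_j\psi_j(y)=h(y)$ for $h=\sum_jx_j\psi_j(-)$.
\end{Proof}

\begin{Lemma}\label{local}
Let $G$ be a locally finite group and let $p$ be a prime.
\begin{itemize}
\item[(i)] Every projective $\Z_pG$-module is a direct sum of finitely generated modules, each induced from a projective module over a finite subgroup.
\item[(ii)] Let $P$ be a projective $\Z G$-module that is not finitely generated. Then every finitely generated direct summand of $P_p$ or of $P\otimes\Q$ has dimension strictly less than $\dim P$.
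\end{itemize}
\end{Lemma}

\begin{Proof}
$(i)$. The ring $\Z_pG$ is a directed union of semiperfect rings. Hence it is an exchange ring, by the elementwise criterion of \cite{Nic}. Projective modules over an exchange ring are direct sums of finitely generated ones \cite{War}, and an idempotent matrix involves only finitely many group elements.

$(ii)$. View $P$ as a direct summand of a free module. If $P_p$ or $P\otimes\Q$ were finitely generated, then $P$ would involve only finitely many basis elements, and so would be finitely generated. Thus a finitely generated summand has a nonzero complement, and this complement has positive dimension.
\end{Proof}

In what follows $p$ is a prime or $0$. For $p=0$, Brauer characters are ordinary characters and all elements are $p$-regular.

\begin{Def}
Let $H\le K$ be finite groups and let $\eta>0$. We say that $K$ is \emph{$(p,\eta)$-diffuse over $H$} if $|\varphi(h)|\le\eta\,\varphi(1)$ for every nontrivial irreducible Brauer character $\varphi$ of $K$ in characteristic $p$ and every $p$-regular element $h\ne1$ of $H$.
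\end{Def}

\begin{Lemma}\label{mult}
Let $K$ be $(p,\eta)$-diffuse over $H$. Let $A=\Z_p$ if $p>0$, and let $A$ be a field of characteristic zero if $p=0$. Let $E$ and $E'$ be finitely generated projective $AH$-modules such that
\[\dim E'-\dim E>\eta\,|H|\,(\dim E+\dim E').\]
Then every nontrivial indecomposable projective $AK$-module (that is, every one other than the projective cover of the trivial module) occurs more often in $E'\otimes_{AH}AK$ than in $E\otimes_{AH}AK$. If moreover $\rk E\le\rk E'$, then $E\otimes_{AH}AK\lesssim E'\otimes_{AH}AK$.
\end{Lemma}

\begin{Proof}
Let $k$ be an algebraic closure of the residue field of $A$. Let $S$ be a simple $kK$-module with Brauer character $\varphi$, and let $\psi$ be the character of $E$. By Frobenius reciprocity and \cite[\S18.1]{Serre},
\[
\dim_k\Hom_{AK}(E\otimes_{AH}AK,S)=\frac1{|H|}\sum_{h\ p\text{-regular}}\psi(h^{-1})\varphi(h).
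\]
We have $|\psi(h)|\le\psi(1)=|H|\dim E$. So if $S$ is nontrivial, the right hand side differs from $\varphi(1)\dim E$ by at most $\varphi(1)\,\eta\,|H|\dim E$. If $S$ is trivial, the left hand side is $\rk E$. The same holds for $E'$. Up to positive factors depending only on $S$, these numbers are the multiplicities of the indecomposable projective modules over the semiperfect ring $AK$.
\end{Proof}

Estimates like the next one are well known for ordinary characters of groups of Lie type \cite{Gluck}. We need Brauer characters as well, so we give a direct argument.

\begin{Prop}\label{diffuse}
Let $\eta>0$.
\begin{itemize}
\item[(i)] Every finite subgroup $H$ of $\Sigma$ lies in a finite subgroup that is $(0,\eta)$-diffuse over $H$.
\item[(ii)] Let $p$ be a prime or $0$. Every finite subgroup $H$ of $U$ lies in a finite subgroup that is $(p,\eta)$-diffuse over $H$.
\end{itemize}
\end{Prop}

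\begin{Proof}
$(i)$. Let $q=2^k$. By the character table of $\SL_2(q)$, its nontrivial irreducible characters have degree at least $q-1$, and their values at nonidentity elements have absolute value at most $2$.

$(ii)$. Put $n=2|H|+1\ge3$, and let $q$ be a power of a prime different from $p$. Two copies of the regular representation embed $H$ in $\SL_{n-1}(q)$, which we view as the lower right block of $K=\SL_n(q)$. By the defining property of $U$, it suffices to show that $K$ is $(p,(n^2+1)/q)$-diffuse over $H$.

Let $S$ be a nontrivial simple $K$-module of dimension $d$ over an algebraically closed field of characteristic $p$. In this proof $\dim$ is the dimension over that field. Let $X_{ij}$, $i\neq j$, be the root subgroups of $K$. Call two of them adjacent if they are distinct and lie in the same row or in the same column.

If $X$ and $X'$ are adjacent, then $XX'\cong\F_q^2$ is normalized by a copy of $\SL_2(q)$ that permutes its $q^2-1$ nontrivial characters transitively. Their weight spaces in $S$ therefore have the same dimension. Exactly $q-1$ of these characters are trivial on $X$, so
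\[\dim S^X-\dim(S^X\cap S^{X'})\le\frac{q-1}{q^2-1}\,d\le\frac dq .\]
The adjacency graph is connected. So we can list the root subgroups, starting with $X_{12}$, in such a way that each later one is adjacent to an earlier one. Intersect their fixed spaces in this order. The dimension drops by at most $d/q$ at each step, and the final intersection is $S^K=0$. Hence $\dim S^{X_{12}}\le n^2d/q$.

Now decompose $S$ into weight spaces for $Y=\prod_{j\ge2}X_{1j}\cong\F_q^{n-1}$. The trivial weight space lies in $S^{X_{12}}$. The other $q^{n-1}-1$ weight spaces are permuted transitively by $\SL_{n-1}(q)$, and a $p$-regular element $h\ne1$ of $H$ fixes at most $q^{n-2}-1$ of these weights. The weight spaces moved by $h$ form a sum of modules induced from proper subgroups of $\langle h\rangle$, so they contribute $0$ to the Brauer character at $h$. Its absolute value is therefore at most $n^2d/q+d/q$.
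\end{Proof}

Lemma \ref{mult} and Proposition \ref{diffuse}(ii) give at once the following.

\begin{Cor}\label{compare}
Let $p$ be a prime, and let $E$ and $E'$ be finitely generated projective $\Z_pU$-modules. If $\dim E<\dim E'$ and $\rk E\le\rk E'$, then $E\lesssim E'$.
\end{Cor}

\section{Some examples}\label{examples}

Before proving the main theorems we describe what they give. Nothing in this section is used later.

\begin{Ex}
There is a finitely presented simple group $\Gamma$ of type $F_\infty$ such that $\Z\Gamma$ has continuum many non-isomorphic cyclic flat modules that are not projective.
\end{Ex}

\begin{Proof}
Take Thompson's group $V$. It is simple and contains every countable locally finite group \cite{Hig}, and it is of type $F_\infty$ \cite{Brown}. Apply Theorem \ref{main} and let $r$ vary.
\end{Proof}

For finitely generated projective modules, the weak Bass conjecture says that $\rk=\dim$. For cyclic flat modules neither inequality survives.

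\begin{Ex}
Let $G$ be a group containing $\Sigma$. There are cyclic flat $\Z G$-modules $F_1$, $F_2$ and $F_3$ such that
\begin{itemize}
\item[(i)] $F_1\otimes_{\Z G}\Z=0$, and $\dim F_1$ is any prescribed number in $(0,1)$;
\item[(ii)] $F_2\otimes_{\Z G}\Z\cong\Z$ and $\dim F_2=0$;
\item[(iii)] $F_3\ne0$, although $F_3\otimes_{\Z G}\Z=0$ and $\dim F_3=0$.
\end{itemize}
\end{Ex}

\begin{Proof}
In Theorem \ref{main} take $m=1$ and $r<1$, then $m=0$ and $r=1$, and then $m=r=1$. The coinvariants form a cyclic flat abelian group, so they are determined by the rank.
\end{Proof}

Let $P(m,r)$ denote the $\Z U$-module that corresponds to $(m,r)$ in Theorem \ref{class}.

\begin{Cor}
The following hold over $\Z U$.
\begin{itemize}
\item[(i)] If $E$ is finitely generated projective of rank $n$, then $E\oplus P(m,r)\cong P(m+n,r+n)$. Together with Theorem \ref{class}, this describes $V^*(\Z U)$ in terms of $V(\Z U)$.
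\item[(ii)] $W(\Z U)\setminus V(\Z U)$ corresponds to $\No\times(0,\infty)$.
\item[(iii)] Every indecomposable projective module is finitely generated.
\item[(iv)] $P(0,r)$ has no indecomposable direct summand, and $P(0,r)\cong P(0,r/n)^n$ for all $n\geq1$.
\item[(v)] $P(1,r)$ is a generator, however small $r$ is.
\end{itemize}
\end{Cor}

\begin{Proof}
A finitely generated projective module $E$ is induced from a finite subgroup, so $\dim E=\rk E$ by Swan's theorem. This gives (i). A pure submodule of $(\Z U)^n$ has rank and dimension at most $n$, and every pair in $\No\times(0,\infty)$ is attained by a finite direct sum of the ideals of Theorem \ref{main}. This gives (ii).

By Kaplansky's theorem an indecomposable projective module is countably generated, and $P(m,r)\cong P(m,r/2)\oplus P(0,r/2)$. This gives (iii). Then (iv) follows, because nonzero finitely generated projective modules have positive rank. For (v), if $nr>1$ then $P(1,r)^n\cong\Z U\oplus P(n-1,nr-1)$.
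\end{Proof}

\begin{Rem}
Our construction uses finite subgroups of unbounded order in an essential way. It says nothing about torsion-free groups, and so nothing about Bieri's problem itself. By \cite{KLL}, a torsion-free example would violate the Atiyah conjecture.
\end{Rem}

\section{Projective modules with the same rank and dimension}\label{iso}

Throughout this section $R=\Z U$ and $I=I_U$. We construct isomorphisms by a back-and-forth argument, as P\v r\'\i hoda does in \cite{P1} modulo the Jacobson radical. Each step is first solved over every $\Z_p$, and then over $\Z$ by a general position argument in the style of Serre and Bass \cite{Bass1}.

\begin{Lemma}\label{sr}
Let $D$ be a finitely generated projective left $R_p$-module, let $M$ be a homomorphic image of $D$, and let $M'$ be a submodule of $M$. If $\alpha\colon D\to M$ satisfies $\alpha(D)+M'=M$, then there is $\beta\colon D\to M'$ such that $\alpha+\beta$ is onto.
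\end{Lemma}

\begin{Proof}
The ring $\End(D)$ is a directed union of module-finite $\Z_p$-algebras. These are semilocal, so $\End(D)$ has stable range one \cite{Bass1}.

Let $\sigma\colon D\to M$ be onto. By projectivity, $\alpha=\sigma a$ and $\sigma=\alpha c+\gamma$ with $a,c\in\End(D)$ and $\gamma\colon D\to M'$. Put $b=1-ac$, so that $\sigma b=\gamma$. Since $ac+b=1$, there is $t$ such that $a+bt$ is a unit. Then $\alpha+\gamma t=\sigma(a+bt)$ is onto.
\end{Proof}

The next lemma is an elementary case of Ekedahl's sieve \cite{Ek}.

\begin{Lemma}\label{sieve}
Let $\mathfrak a$ be an ideal of $\Z[t_1,\dots,t_d]$ whose zero set in $\C^d$ is empty or has codimension at least two. Call a prime $p$ \emph{good} if some element of $\mathfrak a$ takes a nonzero value on $\F_p^d$. Then almost all primes are good. If all primes are good, then there is $b\in\Z^d$ such that $\{f(b)\mid f\in\mathfrak a\}=\Z$.
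\end{Lemma}

\begin{Proof}
The case $d=0$ is trivial, so let $d\geq1$. Choose $0\ne f_1\in\mathfrak a$. Every prime not dividing a fixed nonzero value of $f_1$ is good.

No nonconstant polynomial divides all the elements of $\mathfrak a$. By prime avoidance, some $f_2\in\mathfrak a$ is coprime to $f_1$ over $\Q$. After a change of coordinates in $\mathrm{GL}_d(\Z)$, we may assume that $f_1=ct_d^e+(\text{terms of lower degree in }t_d)$ with $0\ne c\in\Z$. Eliminating $t_d$ from $f_1$ and $f_2$, we find $0\ne\rho\in\mathfrak a\cap\Z[t_1,\dots,t_{d-1}]$.

Let $\Pi$ be the finite set of primes that divide $c$ or are at most $e$. For each $p\in\Pi$ choose a point of $\F_p^d$ at which $\mathfrak a$ does not vanish. Choose $b'\in\Z^{d-1}$ that reduces to the first $d-1$ coordinates of each of these points and satisfies $\rho(b')\ne0$. If $p\notin\Pi$ divides $\rho(b')$, then $f_1(b',t_d)$ is a nonzero polynomial of degree $e<p$ modulo $p$, so it has a non-root in $\F_p$. By the Chinese remainder theorem there is $b_d\in\Z$ such that $\mathfrak a$ does not vanish at $(b',b_d)$ modulo any prime in $\Pi$ or dividing $\rho(b')$. At the remaining primes $\rho$ does not vanish.
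\end{Proof}

\begin{Prop}\label{locglob}
Let $Q$ be a projective $R$-module and let $y\in Q^k$. Let $M$ be a finitely generated left submodule of $R^k$, and let $M'$ be a submodule of $IM$ such that $\Ocal(y)+M'=M$. Assume that
\begin{itemize}
\item[(a)] $\dim M<\dim Q$;
\item[(b)] for every prime $p$ there is $z_p\in Q_pM'$ with $\Ocal(y+z_p)=\Z_pM$.
\end{itemize}
Then there is $z\in QM'$ with $\Ocal(y+z)=M$.
\end{Prop}

\begin{Proof}
We may assume that $M\ne0$.

\smallskip
\noindent\textbf{Step 1.} \emph{Reduction to a finite subgroup.}

By Lemma \ref{order} and (a), there is a tuple $q\in Q^n$ such that $y=qc$ for an $n\times k$ matrix $c$ with rows in $M$, and such that $N=\Ocal(q)$ satisfies $\dim N>\dim M$. Both properties persist when we add entries to $q$. Note that $Nc+M'=M$. For a finite subgroup $K$ of $U$ put
\[N_K=N\cap(\Z K)^n,\qquad M_K=M\cap(\Z K)^k,\qquad B_K=M'\cap I_KM_K .\]
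The modules $B_K$ increase with $K$, and their union is $M'$.

Since $N$ and $M$ are finitely generated, there is a finite subgroup $H$ such that, for every finite $K\ge H$, the modules $N$ and $M$ are induced from $N_K$ and $M_K$, the rows of $c$ lie in $M_K$, and $N_Kc+B_K=M_K$. By Proposition \ref{diffuse}(ii) and Lemma \ref{mult}, we can choose $K\geq H$ so that
\[
(*)\qquad \text{every nontrivial simple $\C K$-module occurs more often in $\C N_K$ than in $\C M_K$.}
\]
We call such a pair $(q,K)$ a \emph{frame}. There are frames in which $q$ and $K$ contain any prescribed finite subsets of $Q$ and $U$.

Fix a frame. The $n\times k$ matrices with rows in $B_K$ form a free abelian group $B_K^n\cong\Z^d$. For $b\in B_K^n$ define
\[\alpha_b\colon N_K\to M_K,\qquad \nu\mapsto\nu(c+b).\]
We have $qb\in QM'$ and $\Ocal(y+qb)=N(c+b)$. As $R$ is free over $\Z K$, it follows that $\Ocal(y+qb)=M$ if and only if $\alpha_b$ is onto. The same holds over $\Z_p$ for $b\in\Z_p^d$.

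In terms of $\Z$-bases, $\alpha_b$ is a matrix whose entries are affine functions of $b$. Let $\mathfrak a\subseteq\Z[t_1,\dots,t_d]$ be the ideal generated by its minors of size $\operatorname{rank}_\Z M_K$.

\smallskip
\noindent\textbf{Step 2.} \emph{For every frame, $\mathfrak a$ satisfies the hypothesis of Lemma \ref{sieve}.}

The zero set of $\mathfrak a$ consists of those $b\in\C^d$ for which $\alpha_b\colon\C N_K\to\C M_K$ is not onto. The composite $\C N_K\to\C M_K/\C B_K$ is onto and does not depend on $b$. Let $N'$ be its kernel. Then $\alpha_b$ is onto if and only if its restriction $N'\to\C B_K$ is onto. Since $N'$ is a direct summand of $(\C K)^n$, the assignment $b\mapsto\alpha_b|_{N'}$ is a surjective affine map from $\C^d$ to $\Hom_{\C K}(N',\C B_K)$.

Let $S$ be a simple constituent of $\C B_K$, with multiplicity $u\geq1$ in $\C B_K$ and multiplicity $v$ in $N'$. As $B_K\subseteq I_KM_K$, the module $S$ is nontrivial. The number $v-u$ is the difference of the multiplicities of $S$ in $\C N_K$ and $\C M_K$, so $v-u\ge1$ by $(*)$. The non-surjective linear maps $\C^v\to\C^u$ form a subvariety of codimension $v-u+1\ge2$. Taking the union over all $S$ proves the claim.

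\smallskip
\noindent\textbf{Step 3.} \emph{There is a frame for which all primes are good.}

Take any frame $(q,K)$. By Lemma \ref{sieve}, the set $\Pi$ of primes that are not good for it is finite. For $p\notin\Pi$ there is $b\in B_K^n$ such that $\alpha_b$ is onto modulo $p$, and hence over $\Z_p$. So in (b) we may take $z_p=qb$ for these primes.

For $p\in\Pi$, the tuple $z_p$ is a finite $\Z_p$-linear combination of tuples $x\mu$ with $x\in Q$ and $\mu\in M'$. Choose a second frame $(\tilde q,\tilde K)$ such that $\tilde q$ contains $q$ and all these $x$, and such that $\tilde K\ge K$ and $B_{\tilde K}$ contains all these $\mu$. Then, for \emph{every} prime $p$, we have $z_p=\tilde qb_p$ for a matrix $b_p$ with rows in $\Z_pB_{\tilde K}$. By Step 1, all primes are good for the second frame.

\smallskip
Now Lemma \ref{sieve} gives an integral $b$ such that $\alpha_b$ is onto modulo every prime. So $\alpha_b$ is onto, and we take $z=\tilde qb$.
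\end{Proof}

\begin{Th}\label{unique}
Let $P$ and $Q$ be countably generated projective $R$-modules, neither of which is finitely generated. If $\rk P=\rk Q$ and $\dim P=\dim Q$, then $P\cong Q$.
\end{Th}

\begin{Proof}
The groups $P/PI$ and $Q/QI$ are free abelian of the same rank. Fix an isomorphism $\theta\colon P/PI\to Q/QI$. Say that $x\in P^k$ and $y\in Q^k$ are \emph{matched} if there are homomorphisms $f\colon P\to Q$ and $g\colon Q\to P$ that induce $\theta$ and $\theta^{-1}$, with $f(x)=y$ and $g(y)=x$. By projectivity, the empty tuples are matched. We claim the following.
\begin{quote}
\emph{If $x$ and $y$ are matched and $x_{k+1}\in P$, then $x'=(x,x_{k+1})$ is matched with $(y,y_{k+1})$ for some $y_{k+1}\in Q$.}
\end{quote}
The situation is symmetric in $P$ and $Q$. So, applying the claim alternately on the two sides, we obtain generating sequences of $P$ and $Q$ all of whose initial segments are matched. Matched tuples satisfy the same relations, and hence $P\cong Q$.

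To prove the claim, put $y'=f(x')$ and $M=\Ocal(x')$, so that $\Ocal(y')\subseteq M$. Let $M_1$ consist of the elements of $M$ whose first $k$ coordinates vanish. Since $\Ocal(y)=\Ocal(x)$, we have $\Ocal(y')+M_1=M$. The image of $1-gf$ lies in $PI$. So for $\phi\in\Hom_R(P,R)$, Lemma \ref{order}(ii) gives
\[\phi(x')=\phi g(y')+\phi(1-gf)(x')\in\Ocal(y')+IM.\]
Therefore $M=\Ocal(y')+I(\Ocal(y')+M_1)=\Ocal(y')+M'$, where $M'=IM_1$.

We check the hypotheses of Proposition \ref{locglob} for $y'$, $M$ and $M'$. Condition (a) follows from Lemmas \ref{order}(iii) and \ref{local}(ii). For (b), let $p$ be a prime, and let $E$ be a finitely generated direct summand of $P_p$ containing the entries of $x'$. By Lemma \ref{local}, $\dim E<\dim Q$, and there is a finitely generated direct summand $E'$ of $Q_p$ that contains the entries of $y'$ and satisfies $\dim E'>\dim E$ and $\rk E'\ge\rk E$. By Corollary \ref{compare}, $E\lesssim E'$. Hence $D=\Hom(E',R_p)$ maps onto $\Hom(E,R_p)$, which maps onto $\Z_pM$.

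Let $\alpha\colon D\to\Z_pM$ be evaluation at $y'$. Lemma \ref{sr} gives $\beta\colon D\to\Z_pM'$ such that $\alpha+\beta$ is onto. If $(u_i,\phi_i)$ is a finite dual basis of $E'$, then $\beta$ is evaluation at $z_p=\sum_iu_i\beta(\phi_i)\in Q_pM'$. Thus $\Ocal(y'+z_p)=\Z_pM$, and (b) holds.

We obtain $z\in QM'=(QI)M_1$ such that $y''=y'+z$ satisfies $\Ocal(y'')=M$. The first $k$ entries of $z$ are zero, so $y''$ extends $y$. By Lemma \ref{order}(ii), $z=h(x')$ for some $h\colon P\to QI$. Then $f'=f+h$ induces $\theta$, and $f'(x')=y''$. Similarly,
\[x'-g(y'')=(1-gf')(x')\in(PI)M=(PI)\Ocal(y''),\]
so $x'-g(y'')=h'(y'')$ for some $h'\colon Q\to PI$. Then $g'=g+h'$ induces $\theta^{-1}$, and $g'(y'')=x'$. This proves the claim.
\end{Proof}

\section{Realizing ranks and dimensions}\label{realizing}

The construction rests on the following patching result for a finite group. It does not require the $p$-adic projective modules to agree rationally. It only requires one rational module to lie between them.

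\begin{Prop}\label{patch}
Let $K\neq1$ be a finite group, let $L$ be a right ideal of $\Z K$, and let $W$ be a right ideal of $\Q K$. Assume that for every prime $p$ dividing $|K|$ there are idempotents $e_p,f_p\in\Z_pK$ such that
\[L\subseteq e_p\Z_pK\subseteq f_p\Z_pK\qquad\text{and}\qquad e_p\Q_pK\lesssim W\otimes\Q_p\lesssim f_p\Q_pK.\]
Then there are a right ideal $L'$ of $\Z K$, an element $a\in L'$, and idempotents $f'_p\in\Z_pK$ for all primes $p$, with the following properties.
\begin{itemize}
\item[(i)] $L'\otimes\Q\cong W$.
\item[(ii)] $ax=x$ for all $x\in L$.
\item[(iii)] $L'\subseteq f'_p\Z_pK$ for all $p$. If $p$ divides $|K|$ then $f'_p$ is conjugate to $f_p$, and otherwise $f'_p\Q_pK\cong W\otimes\Q_p$.
\end{itemize}
\end{Prop}

\begin{Proof}
Put $X=L\otimes\Q$. For a prime $p$ dividing $|K|$ we have $X\otimes\Q_p\lesssim W\otimes\Q_p$, and therefore $X\lesssim W$. Replacing $W$ by an isomorphic right ideal, we may assume that $X\subseteq W$.

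Let $p$ divide $|K|$. By semisimplicity there is a right ideal $W^{(p)}\cong W\otimes\Q_p$ with
\[e_p\Q_pK\subseteq W^{(p)}\subseteq f_p\Q_pK.\]
Both $W^{(p)}$ and $W\otimes\Q_p$ contain $X\otimes\Q_p$. So some automorphism of the right module $\Q_pK$ fixes $X$ pointwise and carries $W\otimes\Q_p$ onto $W^{(p)}$. It is left multiplication by a unit $g_p\in1+J\otimes\Q_p$, where $J$ is the left annihilator of $X$ in $\Q K$.

By weak approximation in the rational vector space $J$, there is $g\in1+J$ such that
\[u_p=gg_p^{-1}\in1+p\Z_pK\]
for every $p$ dividing $|K|$. Then $u_p$ is a unit of $\Z_pK$ and $g$ is a unit of $\Q K$, and both fix $X$ pointwise. Put $L'=gW\cap\Z K$. Then (i) holds and $L\subseteq L'$.

If $p$ divides $|K|$, then $L'_p=u_p(W^{(p)}\cap\Z_pK)$. Hence
\[u_pe_p\in L'_p\subseteq u_pf_p\Z_pK.\]
We take $f'_p=u_pf_pu_p^{-1}$, and we note that $u_pe_p$ fixes $L$ pointwise. If $p$ does not divide $|K|$, then $L'_p$ is a $\Z_p$-direct summand of $\Z_pK$. By Maschke's argument $L'_p=f'_p\Z_pK$ for an idempotent $f'_p$, which also fixes $L$ pointwise. This proves (iii).

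Finally, left multiplication gives a homomorphism $L'\to\Hom_\Z(L,\Z K)$ of finitely generated abelian groups. We have just seen that the inclusion $L\to\Z K$ lies in its image after tensoring with $\Z_p$, for every $p$. So the inclusion lies in the image itself, which is (ii).
\end{Proof}

\begin{Lemma}\label{small}
For every $\delta>0$ there is a finite subgroup $B$ of $\Sigma$ with the following property. If $H\ge B$ is finite, then all primitive idempotents of $\Q H$, and of $\Z_pH$ for every prime $p$, have trace at most $\delta$.
\end{Lemma}

\begin{Proof}
Let $B=\SL_2(2^k)$ with $k/(2^k-1)\le\delta$. The unitriangular subgroup of $B$ is elementary abelian of order $2^k$. So in $\Z[1/2]B$ the identity is a sum of orthogonal idempotents of trace $2^{-k}$. This deals with $\Q$ and with the odd primes.

The diagonal subgroup $C$ of $B$ is cyclic of order $2^k-1$, and $\Z_2C$ is a product of unramified extensions of $\Z_2$ of degree at most $k$. So in $\Z_2B$ the identity is a sum of orthogonal idempotents of trace at most $k/(2^k-1)$.

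By the Krull--Schmidt theorem, in each case the module generated by a primitive idempotent over $H$ is isomorphic to a direct summand of the module generated by one of these idempotents.
\end{Proof}

We can now prove the main theorems.

\medskip
\begin{Proof}[Proof of Theorem \ref{main}]
Assume first that $G=\Sigma$, and put $R=\Z\Sigma$. Let $H$ be a finite subgroup, $L$ a right ideal of $\Z H$, and $0\le s<r$. Call $(H,L,s)$ \emph{admissible} if for every prime $p$ there is an idempotent $e_p\in\Z_pH$ such that
\[L\subseteq e_p\Z_pH,\qquad\varepsilon(e_p)=m,\qquad\tr(e_p)\le s.\]
We shall use that in any decomposition of $1$ into orthogonal idempotents, exactly one has augmentation $1$ and the others have augmentation $0$.

Admissible triples exist. For $m=0$ take $(1,0,0)$. For $m=1$ take $(B,0,r/2)$, where $B$ is given by Lemma \ref{small} for $\delta=r/2$.

\smallskip
\noindent\textbf{Step 1.} \emph{Let $(H,L,s)$ be admissible and put $s'=(s+r)/2$. Then there are an admissible triple $(K,L',s')$ with $K\ge H$, and an element $a\in L'$, such that $ax=x$ for all $x\in L$, $\rk L'=m$, and $s\le\dim L'R\le s'$.}

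Put $\delta=(r-s)/8$, so that $s'=s+4\delta$. After enlarging $H$, and replacing $L$ by the right ideal it generates, we may assume that $H$ contains the subgroup given by Lemma \ref{small} for this $\delta$.

For each prime $p$, write $1-e_p$ as a sum of orthogonal primitive idempotents of $\Z_pH$. Add those of augmentation $0$ to $e_p$, one at a time. Each addition raises the trace by at most $\delta$, and adding all of them gives trace at least $1-\delta>s+3\delta$. So at some point we reach an idempotent $f_p$ with
\[e_p\Z_pH\subseteq f_p\Z_pH,\qquad\varepsilon(f_p)=m,\qquad s+3\delta\le\tr(f_p)\le s+4\delta .\]
In the same way we find an idempotent $w\in\Q H$ with
\[\varepsilon(w)=m,\qquad s+\delta\le\tr(w)\le s+2\delta.\]
Here we start from $0$ if $m=0$, and from the primitive idempotent of augmentation $1$ if $m=1$.

By Proposition \ref{diffuse}(i), there is a finite $K\ge H$ that is $(0,\eta)$-diffuse over $H$, where $2\eta|H|<\delta$. The traces of $e_p$, $w$ and $f_p$ are at most $1$, and each exceeds the previous one by at least $\delta$. Lemma \ref{mult}, applied with $A=\Q_p$, gives
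\[e_p\Q_pK\lesssim w\Q_pK\lesssim f_p\Q_pK .\]
Only ordinary characters enter here, so the same $K$ works for all primes at once, including those that divide $|K|$ but not $|H|$.

Apply Proposition \ref{patch} to $L\Z K$ and $W=w\Q K$. The resulting ideal $L'$ satisfies $\rk L'=m$ and $\dim L'R=\tr(w)$. Each $f'_p$ has augmentation $m$, and its trace is $\tr(f_p)$ or $\tr(w)$. So $(K,L',s')$ is admissible.

\smallskip
\noindent\textbf{Step 2.} \emph{The theorem holds for $G=\Sigma$.}

Iterating Step 1, we obtain admissible triples $(H_n,L_n,s_n)$ with $s_n\to r$, and elements $a_n\in L_{n+1}$ that fix $L_n$ pointwise. In particular $a_{n+1}a_n=a_n$ and $L_n\subseteq a_nR\subseteq L_{n+1}R$. By Lemma \ref{lazard},
\[P=\bigcup_na_nR=\bigcup_nL_nR\]
is a projective pure right ideal.

We have $s_n\le\dim L_{n+1}R\le s_{n+1}<r$ for all $n$. Hence $\dim P=r$, and $P$ is not finitely generated. By purity, $P\otimes_R\Z\cong\varepsilon(P)$. Since $\rk L_{n+1}=m$, we have $\varepsilon(L_{n+1})\ne0$ if and only if $m=1$. Therefore $\rk P=m$.

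\smallskip
Finally, let $G$ be any group containing $\Sigma$. The right ideal $P\Z G=\bigcup_na_n\Z G$ is pure and projective by Lemma \ref{lazard}. It is induced from $P$, so it has rank $m$ and dimension $r$. It is not finitely generated, because $a_n\Z G\cap R=a_nR\neq P$ for every $n$. The assertions on the quotient follow from Lemma \ref{lazard} and from the additivity of $\rk$ and $\dim$ on pure exact sequences.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{class}]
A nonzero projective $\Z U$-module has positive dimension, so the map is well defined, and it is additive. It is injective by Theorem \ref{unique}.

Every element of $\No^*\times(0,\infty]$ is a finite or countably infinite sum of elements of $\{0,1\}\times(0,1]$. Since $U$ contains $\Sigma$, Theorem \ref{main} realizes each summand by a countably generated projective module that is not finitely generated. The direct sum of these modules realizes the given element.
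\end{Proof}

\end{document}
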